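# The word problem for free stabilisation algebras is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stabilisation monoids are the finite algebras that recognise regular cost functions. Their signature consists of the multiplication and two powers, $\omega$ and $\sharp$. We show that the identities in two variables satisfied by all of them form a $\Pi^0_1$-complete set, and so do the inequalities. Hence the free stabilisation algebra on two generators has undecidable word problem, and its equational theory has no recursively enumerable axiomatisation. The problem becomes decidable if either power, or one of the generators, is dropped. The proof translates an inequality between $\omega$-terms into a condition on regular languages, through which two terms can simulate the iteration of a Collatz map. It also shows that the identities of binary relations on finite sets, under union, composition and the $\omega$-power, are undecidable.

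## 1. Introduction

An $\omega\sharp$-term is an expression built from the letters of an alphabet $A$ and the constant $1$ by concatenation and two unary operations, the $\omega$-power and the $\sharp$-power. Such terms are evaluated in *stabilisation monoids*, the finite ordered monoids introduced by Colcombet [3, 4] to recognise regular cost functions. There $s^\omega$ is the idempotent power of $s$, and $s^\sharp$ is an idempotent below $s^\omega$ which describes the effect of repeating $s$ a very large number of times. We write $\mathbf{St}\models\alpha\le\beta$ when the inequality $\alpha\le\beta$ holds for every assignment in every finite stabilisation monoid, and similarly for identities. The *free stabilisation algebra* $F(A)$ is the set of $\omega\sharp$-terms over $A$ modulo these identities, ordered by these inequalities. Its word problem asks whether $\mathbf{St}\models\alpha=\beta$, given $\alpha$ and $\beta$.

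The algebra $F(A)$ was introduced by Daviaud, Kuperberg and Pin [7]. It replaces the free monoid in their extension of Eilenberg's variety theorem to cost functions. Their definition of a stabilisation algebra takes as axioms *all* inequalities valid in finite stabilisation monoids. This leaves open whether those inequalities can be decided, or at least derived from an explicit list. We know of no earlier answer to either question.

Without the $\sharp$-power, both questions have positive answers. McCammond [9] solved the word problem for $\omega$-terms over finite aperiodic semigroups. Over all finite semigroups, a solution was announced by Zhil'tsov, and proofs, with explicit bases of identities, were given by Costa [6] and Mikhailova [10]. For ordered monoids, Almeida, Klíma and Kunc [2] showed that inequalities between $\omega$-terms are decidable over every level of the Straubing–Thérien hierarchy.

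In this paper we answer both questions negatively. The word problem for $F(\{a,b\})$ is $\Pi^0_1$-complete, and so is its order relation. The proof has three parts. First, we consider $\omega$-terms over an ordered alphabet and characterise the inequalities between them by means of regular languages $L_n(\alpha)$. These are a variant of the languages used in [1] and [6] to separate normal forms. Second, we attach two such terms to a Collatz map and a starting value, so that the inequality between them holds exactly when the orbit is infinite. That property is undecidable by a theorem of Conway [5]. Third, we show that $a^\sharp b\le a^\omega b$ behaves in stabilisation monoids like an arbitrary pair of comparable elements of a finite ordered monoid. Alphabets of sets ordered by inclusion, which we use in the second part, were used by Kuperberg [8] in a different undecidability proof, concerning positive first-order logic.

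Section 2 fixes the notation and recalls what we need about Collatz maps. The languages $L_n(\alpha)$ are studied in Section 3, and the simulation is carried out in Section 4. Section 5 contains the main results. Section 6 shows that both powers and both generators are needed.

## 2. Preliminaries

**Terms and ordered monoids.** An *$\omega$-term* is a term without $\sharp$, and a *$\sharp$-term* is a term without $\omega$. The *rank* of a term is the maximal nesting depth of these powers in it. For an integer $k\ge0$, the notation $\alpha^k$ abbreviates the product of $k$ copies of $\alpha$.

An *ordered monoid* is a monoid with a partial order compatible with the multiplication. An *exponent* of a finite monoid $M$ is an integer $n\ge1$ such that $s^n=s^\omega$ for all $s\in M$. Every positive multiple of an exponent is an exponent. In a finite ordered monoid, $s\le t$ therefore implies $s^\omega\le t^\omega$. The binary relations on a finite set $Q$, with composition and inclusion, form an ordered monoid $\mathcal R(Q)$.

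**Stabilisation monoids.** A *stabilisation monoid* is a finite ordered monoid with a map $e\mapsto e^\sharp$ from idempotents to idempotents such that:

- (S1) $(st)^\sharp s=s(ts)^\sharp$ whenever $st$ and $ts$ are idempotent;
- (S2) $(e^\sharp)^\sharp=e^\sharp e=ee^\sharp=e^\sharp\le e$;
- (S3) $e\le e'$ implies $e^\sharp\le e'^{\,\sharp}$;
- (S4) $1^\sharp=1$.

For arbitrary $s$ one puts $s^\sharp=(s^\omega)^\sharp$. Any finite monoid is a stabilisation monoid when it is ordered by equality and $e^\sharp=e$. Another example is the chain $U=\{0<e<1\}$, with the minimum as product, $e^\sharp=0^\sharp=0$ and $1^\sharp=1$.

**Ordered alphabets.** An *ordered alphabet* is a finite partially ordered set $A$. For words over $A$, we write $u\le v$ if $u$ and $v$ have the same length and each letter of $u$ is below or equal to the letter of $v$ in the same position.

A map $\varphi$ from $A$ to a finite monoid extends to words and to $\omega$-terms. For $\omega$-terms $\alpha,\beta$ over $A$, we write $\alpha\preceq\beta$ if $\varphi(\alpha)\le\varphi(\beta)$ for every order-preserving map $\varphi$ from $A$ to a finite ordered monoid. We write $\alpha\approx\beta$ if $\alpha\preceq\beta$ and $\beta\preceq\alpha$.

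**Collatz maps.** A *Collatz map* is a partial function $f$ on $\mathbb N=\{0,1,\dots\}$ given by an integer $m\ge2$, a set $I\subseteq\{0,\dots,m-1\}$, and integers $0\le l_i\le k_i$ for $i\in I$. It is defined by
$$f(mt+i)=k_it+l_i\qquad(i\in I,\ t\in\mathbb N),$$
and is undefined on the other residue classes. We say that $x_0$ is *immortal* if all the iterates $x_{j+1}=f(x_j)$ are defined.

The next result is essentially due to Conway [5]. We recall how it follows from Minsky's theorem [11] that some two-counter machine has a $\Sigma^0_1$-complete halting problem.

**Proposition 2.1.** *There is a Collatz map whose set of immortal numbers is $\Pi^0_1$-complete.*

*Proof.* Take such a machine and assign distinct primes $p_q\ge5$ to its states $q$. Code the configuration with state $q$ and counter values $c,c'$ by $p_q2^c3^{c'}$. Let $m=6\prod_qp_q$. Let $I$ consist of the residues divisible by exactly one $p_q$, where that state $q$ is not halting.

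The residue $i$ of a code determines the state and which counters are zero. One step of the machine thus multiplies the code by a positive rational $r_i$ that depends only on $i$. The denominator of $r_i$ divides both $m$ and $i$. Put $k_i=r_im$ and $l_i=r_ii$. Then a code is immortal if and only if the machine does not halt from that configuration. ∎

Our terms will only see the iteration modulo an integer $n$. An *$n$-chain of length $\ell$ from $x_0$* is a sequence of integers $y_0=x_0,y_1,\dots,y_\ell$ such that, for each $j<\ell$, there are $i\in I$ and $t\in\mathbb N$ with
$$(y_j,y_{j+1})\equiv(mt+i,\ k_it+l_i)\pmod n .$$

**Lemma 2.2.** *If $x_0$ is not immortal, then there is an $n\ge1$ such that every $n$-chain from $x_0$ has length less than $n$.*

*Proof.* Let $x_T$ be the iterate at which $f$ is undefined, and let $n=m^{T+1}$, so that $n>T$. Suppose that there is an $n$-chain of length greater than $T$. We show by induction that $y_j\equiv x_j\pmod{m^{T+1-j}}$ for $0\le j\le T$. This is clear for $j=0$.

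Assume it for some $j\le T$, and take $i$ and $t$ as in the definition of a chain. Then $x_j\equiv mt+i\pmod{m^{T+1-j}}$. Hence $x_j=mt'+i$ with $t'\equiv t\pmod{m^{T-j}}$. So $f(x_j)=k_it'+l_i$ is defined, and it is congruent to $y_{j+1}$ modulo $m^{T-j}$. This gives the inductive step for $j<T$, and a contradiction for $j=T$. ∎

## 3. Languages associated with $\omega$-terms

Let $A$ be an ordered alphabet and let $n\ge1$. We associate a regular language with each $\omega$-term over $A$ by
$$L_n(1)=\{1\},\qquad L_n(a)=\{a\},\qquad L_n(\alpha\beta)=L_n(\alpha)L_n(\beta),\qquad L_n(\alpha^\omega)=\bigl(L_n(\alpha)^n\bigr)^+ .$$
Thus each $\omega$ is replaced by a positive multiple of $n$, chosen anew in every copy of the subterm. Let $\alpha[n]$ be the word obtained by replacing every $\omega$ by $n$ itself.

**Lemma 3.1.** *Let $\alpha$ be an $\omega$-term.*

*(a) If $n$ divides $k$, then $\alpha[k]\in L_k(\alpha)\subseteq L_n(\alpha)$.*

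*(b) If $\varphi$ maps $A$ to a finite monoid with exponent $n$, then $\varphi(u)=\varphi(\alpha)$ for all $u\in L_n(\alpha)$.*

*Proof.* Both statements follow by induction on $\alpha$. For (b), a word of $L_n(\alpha^\omega)$ has value $\varphi(\alpha)^{jn}$ for some $j\ge1$, and this is $\varphi(\alpha)^\omega$. ∎

**Proposition 3.2.** *The following conditions on $\omega$-terms $\alpha,\beta$ over $A$ are equivalent.*

*(a) $\alpha\preceq\beta$.*

*(b) $\varphi(\alpha)\subseteq\varphi(\beta)$ for every finite set $Q$ and every order-preserving map $\varphi:A\to\mathcal R(Q)$.*

*(c) For every $n\ge1$ there are $u\in L_n(\alpha)$ and $v\in L_n(\beta)$ with $u\le v$.*

*Proof.* Clearly (a) implies (b). Assume (c), and let $\varphi$ be an order-preserving map into a finite ordered monoid with exponent $n$. By Lemma 3.1(b), $\varphi(\alpha)=\varphi(u)\le\varphi(v)=\varphi(\beta)$. So (c) implies (a).

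Assume (b) and fix $n$. Take a finite automaton for $L_n(\alpha)$, with state set $Q$, and let $\delta(u)\in\mathcal R(Q)$ be the transition relation of a word $u$. Put $\varphi(a)=\bigcup_{a'\le a}\delta(a')$. This map preserves the order, and $\varphi(v)=\bigcup_{u\le v}\delta(u)$ for every word $v$. Let $k$ be a multiple of $n$ that is an exponent of $\mathcal R(Q)$. By Lemma 3.1,
$$\delta(\alpha[k])\subseteq\varphi(\alpha[k])=\varphi(\alpha)\subseteq\varphi(\beta)=\varphi(\beta[k]).$$
The automaton accepts $\alpha[k]$, so it accepts some $u\le\beta[k]$. Since $\beta[k]\in L_n(\beta)$, condition (c) holds. ∎

We draw two consequences. The first reduces any ordered alphabet to the two-element chain $B=\{x<y\}$. List the letters of $A$ as $a_1,\dots,a_r$. Let $h(a)\in B^r$ be the word whose $j$-th letter is $y$ if $a_j\le a$, and $x$ otherwise. Extend $h$ to words and terms by substitution. This does not change the rank.

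**Lemma 3.3.** *We have $\alpha\preceq\beta$ if and only if $h(\alpha)\preceq h(\beta)$.*

*Proof.* For letters, $h(a)\le h(a')$ is equivalent to $a\le a'$. All the words $h(a)$ have the same length, so $h(u)\le h(v)$ is equivalent to $u\le v$ for words. Moreover $L_n(h(\alpha))=h(L_n(\alpha))$, and likewise for $\beta$. Now apply Proposition 3.2. ∎

The second consequence turns an inequality into an identity.

**Lemma 3.4.** *Let $\alpha,\beta$ be $\omega$-terms over $A$ with $\beta\not\preceq\alpha$. Add to $A$ a letter $\diamond$, incomparable with all the others, and let $\gamma=(\alpha\diamond)^\omega(\beta\diamond)^\omega$. Then $\alpha\preceq\beta$ if and only if $\gamma^\omega\gamma\approx\gamma^\omega$.*

*Proof.* Suppose $\alpha\preceq\beta$. Under an order-preserving map into a finite ordered monoid with exponent $n$, the term $\gamma$ has a value $g=ee'$, where $e\le e'$ are idempotents. Then $g=eeee'\le ee'ee'=g^2$. Hence $g^n\le g^{n+1}\le g^{2n}=g^n$, that is, $g^\omega g=g^\omega$.

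Suppose now $\alpha\not\preceq\beta$. By Proposition 3.2 and Lemma 3.1(a), there is an $n\ge2$ such that no word of $L_n(\alpha)$ is comparable with a word of $L_n(\beta)$. Assume that $u\le v$ with $u\in L_n(\gamma^\omega\gamma)$ and $v\in L_n(\gamma^\omega)$. The letter $\diamond$ occupies the same positions in $u$ and in $v$. It cuts both words into pieces, each of which lies in exactly one of $L_n(\alpha)$ and $L_n(\beta)$. Corresponding pieces are comparable, so they lie in the same language.

Thus $u$ and $v$ have the same number of maximal sequences of consecutive pieces from $L_n(\beta)$. Modulo $n$, this number is $1$ for $u$ and $0$ for $v$, a contradiction. By Proposition 3.2, $\gamma^\omega\gamma\not\preceq\gamma^\omega$. ∎

## 4. Terms associated with a Collatz map

Fix a Collatz map $f$, with data $m$, $I=\{i_1,\dots,i_r\}$, $k_i$ and $l_i$. Its iteration can be pictured as a path in the plane which moves vertically to the graph of $f$, then horizontally to the diagonal, and so on. We construct a term $\alpha$ whose words list points of the graph and of the diagonal modulo $n$. A second term selects points that are joined by such moves.

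**The construction.** Let $\Sigma=\{\mathsf p,\mathsf q,\mathsf g,\mathsf d,\mathsf s\}$. The symbols $\mathsf p$ and $\mathsf q$ count the two coordinates, $\mathsf g$ and $\mathsf d$ mark points of the graph and of the diagonal, and $\mathsf s$ is a separator. The alphabet $A$ consists of the five singletons, which we identify with the elements of $\Sigma$, and of the sets
$$X=\Sigma\setminus\{\mathsf p\},\qquad Y=\Sigma\setminus\{\mathsf q\},\qquad \Sigma .$$
It is ordered by inclusion.

For $z\in\{\mathsf p,\mathsf q,\mathsf g,\mathsf d\}$ put $\bar z=\mathsf s^\omega z^\omega$. Define
$$\rho_i=\bar{\mathsf p}^{\,i}\;\bar{\mathsf q}^{\,l_i}\;\bar{\mathsf g}\;\bar{\mathsf p}^{\,m-i}\;\bar{\mathsf q}^{\,k_i-l_i}\quad(i\in I),\qquad \rho_*=\bar{\mathsf d}\,\bar{\mathsf p}\,\bar{\mathsf q},\qquad \alpha=\bigl(\rho_{i_1}^\omega\cdots\rho_{i_r}^\omega\,\rho_*^\omega\bigr)^\omega ,$$
$$\sigma=X^\omega\mathsf p^\omega,\qquad \tau=Y^\omega\mathsf q^\omega,\qquad \beta=\bigl(\sigma^\omega X^\omega\,\mathsf g^\omega\;\tau^\omega Y^\omega\,\mathsf d^\omega\bigr)^\omega\,\Sigma^\omega .$$
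Both $\alpha$ and $\beta$ have rank $3$. We will compare $\alpha$ with $\sigma^{x_0}\beta$.

**Coordinates.** A word $u\in L_n(\alpha)$ contains only singleton letters. It is a product of *rounds*, one for each iteration of the outer power. A round is a product of *phases*, one from each language $L_n(\rho^\omega)$ with $\rho\in\{\rho_{i_1},\dots,\rho_{i_r},\rho_*\}$. A phase is a product of *turns* from $L_n(\rho)$, and its number of turns is a multiple of $n$. We number the turns of a phase from $0$.

A *$z$-run* is a maximal factor consisting of letters $z$. Because of the separators, each factor $\bar z$ of a turn contributes exactly one $z$-run to $u$. For a position $P$ of $u$ that carries $\mathsf g$ or $\mathsf d$, let $\pi_1(P)$ and $\pi_2(P)$ be the numbers of $\mathsf p$-runs and of $\mathsf q$-runs before $P$. Put $\pi(P)=(\pi_1(P),\pi_2(P))$.

**Lemma 4.1.** *Let $P$ lie in turn $t$ of a phase of $u$.*

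*(a) If $P$ carries $\mathsf g$, then this is a phase of some $\rho_i$ with $i\in I$, and $\pi(P)\equiv(mt+i,\ k_it+l_i)\pmod n$.*

*(b) If $P$ carries $\mathsf d$, then this is a phase of $\rho_*$, and $\pi(P)\equiv(t,t)\pmod n$.*

*Proof.* A turn of $\rho_i$ contributes $(m,k_i)$ to the two counts, of which $(i,l_i)$ precedes its $\mathsf g$-run. A turn of $\rho_*$ contributes $(1,1)$, all of it after its $\mathsf d$-run. Every earlier phase is complete, so it contributes $(0,0)$ modulo $n$. ∎

**Lemma 4.2.** *If $u\le v$ for some $u\in L_n(\alpha)$ and $v\in L_n(\sigma^{x_0}\beta)$, then there is an $n$-chain from $x_0$ of length at least $n$.*

*Proof.* For some positive multiple $\ell$ of $n$, we can write
$$v=(v_0G_0w_0D_0)(v_1G_1w_1D_1)\cdots(v_{\ell-1}G_{\ell-1}w_{\ell-1}D_{\ell-1})\,v_\ell .$$
Here $G_j\in\mathsf g^+$, $D_j\in\mathsf d^+$, $v_\ell$ is a power of the letter $\Sigma$, and for $j<\ell$
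$$v_j\in(X^+\mathsf p^+)^{c_j}X^+,\qquad w_j\in(Y^+\mathsf q^+)^{c'_j}Y^+ .$$
Modulo $n$, we have $c_0\equiv x_0$, while all the other $c_j$ and all the $c'_j$ are congruent to $0$.

Let $P_j$ and $Q_j$ be the first positions of $G_j$ and $D_j$. Where $v$ has a singleton, $u$ has the same letter, so $u$ carries $\mathsf g$ at $P_j$ and $\mathsf d$ at $Q_j$. Where $v$ has $X$, the letter of $u$ is not $\mathsf p$. Hence the part of $u$ aligned with $v_j$ contains exactly $c_j$ $\mathsf p$-runs. Likewise, the part aligned with $w_j$ contains exactly $c'_j$ $\mathsf q$-runs. Modulo $n$, this gives
$$\pi_1(P_0)\equiv x_0,\qquad \pi_2(Q_j)\equiv\pi_2(P_j),\qquad \pi_1(P_{j+1})\equiv\pi_1(Q_j).$$

Put $y_0=x_0$ and $y_{j+1}=\pi_1(Q_j)$. By Lemma 4.1(b), $\pi_2(Q_j)\equiv y_{j+1}$. Therefore $\pi(P_j)\equiv(y_j,y_{j+1})$ for all $j<\ell$. By Lemma 4.1(a), the sequence $y_0,\dots,y_\ell$ is an $n$-chain. ∎

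**Lemma 4.3.** *If $x_0$ is immortal, then for every $n\ge1$ there are $u\in L_n(\alpha)$ and $v\in L_n(\sigma^{x_0}\beta)$ with $u\le v$.*

*Proof.* Let $K$ be a multiple of $n$ greater than the iterates $x_0,\dots,x_n$. Let $u\in L_n(\alpha)$ be the word with $4n$ rounds in which every phase has $K$ turns and every $\bar z$ is expanded as $\mathsf s^nz^n$. Number the rounds from $1$.

For $0\le j<n$, write $x_j=mt+i$ with $i\in I$, and mark two runs of $u$:

- the $\mathsf g$-run in turn $t$ of the phase of $\rho_i$ in round $4j+2$;
- the $\mathsf d$-run in turn $x_{j+1}$ of the phase of $\rho_*$ in round $4j+4$.

By Lemma 4.1, their coordinates modulo $n$ are $(x_j,x_{j+1})$ and $(x_{j+1},x_{j+1})$.

The $2n$ marked runs are alternately $\mathsf g$-runs and $\mathsf d$-runs, and they cut the rest of $u$ into $2n+1$ stretches. Each stretch other than the last begins and ends with $\mathsf s^n$. It also contains a complete round, hence at least $K$ $\mathsf p$-runs and at least $K$ $\mathsf q$-runs. Comparing the coordinates of consecutive marked runs, we obtain the following counts.

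- The number of $\mathsf p$-runs in the first stretch is $x_0$ plus a positive multiple of $n$.
- In any other stretch followed by a marked $\mathsf g$-run, the number of $\mathsf p$-runs is a positive multiple of $n$.
- In any stretch followed by a marked $\mathsf d$-run, the number of $\mathsf q$-runs is a positive multiple of $n$.

We obtain $v$ from $u$ by keeping the marked runs and changing the stretches. In a stretch followed by a marked $\mathsf g$-run, replace every letter other than $\mathsf p$ by $X$. In a stretch followed by a marked $\mathsf d$-run, replace every letter other than $\mathsf q$ by $Y$. In the last stretch, which is nonempty, replace every letter by $\Sigma$. Then $u\le v$.

All runs of $u$ have length $n$, so all runs of $v$ have length divisible by $n$. By the counts above, the first stretch becomes a word of $L_n(\sigma^{x_0}\sigma^\omega X^\omega)$. The following ones become alternately words of $L_n(\tau^\omega Y^\omega)$ and of $L_n(\sigma^\omega X^\omega)$, and the last becomes a word of $L_n(\Sigma^\omega)$. There are exactly $n$ marked runs of each kind, so $v\in L_n(\sigma^{x_0}\beta)$. ∎

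**Proposition 4.4.** *For every $x_0\in\mathbb N$, we have $\alpha\preceq\sigma^{x_0}\beta$ if and only if $x_0$ is immortal. The reverse inequality $\sigma^{x_0}\beta\preceq\alpha$ never holds.*

*Proof.* We use Proposition 3.2 throughout. If $x_0$ is immortal, the inequality holds by Lemma 4.3. If it is not, the inequality fails by Lemmas 2.2 and 4.2. Finally, every word of $L_n(\sigma^{x_0}\beta)$ contains the letter $\Sigma$, which is not below any singleton. ∎

## 5. Main results

We begin with finite ordered monoids and the chain $B=\{x<y\}$.

**Theorem 5.1.** *The relations $\preceq$ and $\approx$ on $\omega$-terms over $B$ are $\Pi^0_1$-complete. Moreover, there are fixed $\omega$-terms $\alpha_0,\sigma_0,\beta_0$ over $B$, of rank at most $3$, for which the set $\{k\in\mathbb N:\alpha_0\preceq\sigma_0^k\beta_0\}$ is $\Pi^0_1$-complete.*

*Proof.* Both relations are in $\Pi^0_1$, since a failure is witnessed by a finite ordered monoid and two of its elements. Apply the construction of Section 4 to the map of Proposition 2.1. By Proposition 4.4 and Lemma 3.3, the terms $h(\alpha)$, $h(\sigma)$ and $h(\beta)$ have the stated property. So $\preceq$ is $\Pi^0_1$-hard.

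For $\approx$, let $\gamma=(\alpha\diamond)^\omega(\sigma^k\beta\diamond)^\omega$. By Proposition 4.4 and Lemma 3.4, $k$ is immortal if and only if $\gamma^\omega\gamma\approx\gamma^\omega$. Lemma 3.3, applied to the alphabet $A\cup\{\diamond\}$, turns this into an instance over $B$. ∎

To pass to stabilisation monoids, let $\theta$ be the substitution
$$\theta(x)=a^\sharp b,\qquad\theta(y)=a^\omega b .$$

**Proposition 5.2.** *For $\omega$-terms $\alpha,\beta$ over $B$, we have $\alpha\preceq\beta$ if and only if $\mathbf{St}\models\theta(\alpha)\le\theta(\beta)$.*

*Proof.* Every stabilisation monoid satisfies $a^\sharp b\le a^\omega b$, which proves the direct implication.

For the converse, let $\varphi$ be an order-preserving map from $B$ to a finite ordered monoid $M$. Recall the stabilisation monoid $U=\{0<e<1\}$, and define an order-preserving map $\mu:U\to M$ by $\mu(0)=\varphi(x)$ and $\mu(e)=\mu(1)=\varphi(y)$. On the disjoint union
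$$S=U\cup(U\times M\times U),$$
extend the product of $U$ by
$$z(i,s,j)=(zi,s,j),\qquad(i,s,j)z=(i,s,jz),\qquad(i,s,j)(i',s',j')=(i,\ s\,\mu(ji')\,s',\ j').$$
The triples form a Rees matrix semigroup. The two actions of $U$ commute with each other and with the product of triples on the outer sides. On the inner side, $\mu((jz)i')=\mu(j(zi'))$. So $S$ is a monoid, with identity $1\in U$, in which the triples form an ideal.

Keep the order of $U$, order the triples componentwise, and make the two parts incomparable. This order is compatible with the product, since $\mu$ preserves the order. Keep the operation $\sharp$ of $U$, and let $\sharp$ fix every idempotent triple. Axioms (S2)–(S4) hold in each part. Axiom (S1) holds when $s,t\in U$, because $U$ is commutative. Otherwise $st$ and $ts$ are both triples, and (S1) reads $sts=sts$. Thus $S$ is a stabilisation monoid.

Assign $a\mapsto e$ and $b\mapsto(1,1,1)$. Then $\theta(x)$ has the value $(0,1,1)$ and $\theta(y)$ has the value $(e,1,1)$. Since
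$$(1,s,1)(z,1,1)=(1,\ s\mu(z),\ 1),$$
the term $b\,\theta(w)$ has the value $(1,\varphi(w),1)$ for every word $w\in B^*$. Take a common exponent $n$ of $M$ and $S$, and apply this to $w=\alpha[n]$. By Lemma 3.1, $b\,\theta(\alpha)$ has the value $(1,\varphi(\alpha),1)$. The same holds for $\beta$. Hence, if $S$ satisfies $\theta(\alpha)\le\theta(\beta)$, then $\varphi(\alpha)\le\varphi(\beta)$. ∎

We can now answer the two questions of the introduction.

**Theorem 5.3.** *The identities between $\omega\sharp$-terms over $\{a,b\}$ that hold in all finite stabilisation monoids form a $\Pi^0_1$-complete set, and so do the inequalities. In particular, $F(A)$ has undecidable word problem whenever $|A|\ge2$.*

*Proof.* The finite stabilisation monoids can be enumerated, and terms can be evaluated in them. So both sets are in $\Pi^0_1$. By Proposition 5.2, the substitution $\theta$ reduces $\approx$ to the first set and $\preceq$ to the second. Now apply Theorem 5.1. ∎

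**Corollary 5.4.** *Let $\Gamma$ be a recursively enumerable set of first-order sentences in the signature $\{\cdot,1,\omega,\sharp,\le\}$, all true in every finite stabilisation monoid. Then some identity in two variables holds in every finite stabilisation monoid but does not follow from $\Gamma$.*

*Proof.* The identities that follow from $\Gamma$ form a recursively enumerable subset of the valid ones. A $\Pi^0_1$-complete set is not recursively enumerable, so the inclusion is strict. ∎

Thus no effective list of axioms can replace the collection of all valid inequalities in the definition of stabilisation algebras.

The order on $B$ can also be produced by an addition. A semiring is *idempotent* if it satisfies $s+s=s$. It is then an ordered monoid under its multiplication, where $s\le t$ means $s+t=t$. The monoids $\mathcal R(Q)$, with union as addition, are examples.

**Theorem 5.5.** *Let $\mathcal C$ be a class of finite idempotent semirings that contains all the semirings $\mathcal R(Q)$. The identities in two variables over the signature $\{+,\cdot,\omega\}$ that hold in $\mathcal C$ form a $\Pi^0_1$-hard set.*

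*Proof.* Given $\omega$-terms $\alpha,\beta$ over $B$ in which $1$ does not occur, let $\alpha',\beta'$ result from the substitution $x\mapsto a$, $y\mapsto a+b$. If $\alpha\preceq\beta$, then $\mathcal C$ satisfies $\alpha'+\beta'=\beta'$, because $a\le a+b$.

Conversely, suppose that $\mathcal C$ satisfies this identity, and let $\varphi:B\to\mathcal R(Q)$ preserve the order. Taking $a=\varphi(x)$ and $b=\varphi(y)$, we get $\varphi(\alpha)\subseteq\varphi(\beta)$. So $\alpha\preceq\beta$ by Proposition 3.2. The terms $\alpha_0$ and $\sigma_0^k\beta_0$ of Theorem 5.1 do not involve $1$, and the result follows. ∎

## 6. Decidable fragments

In this section we show that Theorem 5.3 needs both powers and both letters. In a finite semigroup, $s^{\omega+q}$ denotes, for $q\in\mathbb Z$, the $q$-th power of $s^\omega s$ in the maximal subgroup containing $s^\omega$.

We use the following theorem of Costa [6, Section 6]. The identities of all finite semigroups, in the signature formed by the multiplication and the powers $\omega+q$, are decidable. They are the consequences of associativity and of
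$$(s^{\omega+p})^{\omega+q}=s^{\omega+pq},\qquad(s^k)^{\omega+q}=s^{\omega+kq},\qquad s^{\omega+p}s^{\omega+q}=s^{\omega+p+q},$$
$$ss^{\omega+q}=s^{\omega+q+1}=s^{\omega+q}s,\qquad(st)^{\omega+q}s=s(ts)^{\omega+q},$$
where $p,q\in\mathbb Z$ and $k\ge1$.

**Proposition 6.1.** *It is decidable whether $\mathbf{St}\models\alpha\le\beta$ in each of the following cases:*

*(a) $\alpha$ and $\beta$ are $\omega$-terms;*

*(b) $\alpha$ and $\beta$ are $\sharp$-terms;*

*(c) $\alpha$ and $\beta$ are $\omega\sharp$-terms over a single letter.*

*Proof.* Using $1^\omega=1^\sharp=1$, we may assume that each term either equals $1$ or does not contain $1$. The two-element semilattice, ordered by equality, shows that terms of these two kinds are never comparable. So assume that $1$ does not occur.

Every finite monoid is a stabilisation monoid with the trivial order and $s^\sharp=s^\omega$. Hence $\mathbf{St}\models\alpha\le\beta$ implies the following condition:

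$(*)$ after every $\sharp$ is replaced by $\omega$, the identity $\alpha=\beta$ holds in all finite semigroups.

This condition is decidable. In case (a) it is clearly sufficient.

For (b), consider a stabilisation monoid with exponent $n$. Applying (S1) to $s$ and $t(st)^{n-1}$ gives $(st)^\sharp s=s(ts)^\sharp$ for all $s$ and $t$. In particular, the idempotent $s^\sharp$ commutes with $s$. Put $s^{[q]}=s^\sharp s^{\omega+q}$. Then $s^{[0]}=s^\sharp$, and
$$(s^k)^\sharp=s^\sharp,\qquad(s^{[p]})^\sharp=s^\sharp,\qquad(s^{[p]})^{\omega+q}=s^\sharp s^{\omega+pq}.$$
These equalities show that the operations $s\mapsto s^{[q]}$ satisfy all the identities of the above basis, in place of $s\mapsto s^{\omega+q}$. So $(*)$ implies $\mathbf{St}\models\alpha=\beta$ for $\sharp$-terms.

For (c), the same equalities reduce any term over $\{a\}$ to one of the forms $a^k$, $a^\omega a^k$ and $a^\sharp a^k$. Monogenic semigroups show that two distinct such forms satisfy $(*)$ only if they are $a^\omega a^k$ and $a^\sharp a^k$, with the same $k$. The inequality $a^\sharp a^k\le a^\omega a^k$ is valid, and its reverse fails in $U$. ∎

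The simulation of Section 4 counts modulo arbitrary integers, so it depends on the presence of nontrivial groups. We do not know whether the identities of finite *aperiodic* stabilisation monoids are decidable.

## References

[1] J. Almeida, J. C. Costa and M. Zeitoun, McCammond's normal forms for free aperiodic semigroups revisited, *LMS J. Comput. Math.* 18 (2015), 130–147.

[2] J. Almeida, O. Klíma and M. Kunc, The $\omega$-inequality problem for concatenation hierarchies of star-free languages, *Forum Math.* 30 (2018), 663–679.

[3] T. Colcombet, The theory of stabilisation monoids and regular cost functions, in *ICALP 2009*, Lecture Notes in Comput. Sci. 5556, 139–150.

[4] T. Colcombet, Regular cost functions, Part I: logic and algebra over words, *Log. Methods Comput. Sci.* 9(3:3) (2013), 1–47.

[5] J. H. Conway, Unpredictable iterations, in *Proceedings of the 1972 Number Theory Conference*, University of Colorado, Boulder, 49–52.

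[6] J. C. Costa, Canonical forms for free $\kappa$-semigroups, *Discrete Math. Theor. Comput. Sci.* 16 (2014), 159–178.

[7] L. Daviaud, D. Kuperberg and J.-É. Pin, Varieties of cost functions, in *STACS 2016*, LIPIcs 47, 30:1–30:14.

[8] D. Kuperberg, Positive first-order logic on words, in *LICS 2021*.

[9] J. McCammond, Normal forms for free aperiodic semigroups, *Internat. J. Algebra Comput.* 11 (2001), 581–625.

[10] I. Mikhailova, A proof of Zhil'tsov's theorem on decidability of equational theory of epigroups, *Discrete Math. Theor. Comput. Sci.* 17:3 (2016), 179–202.

[11] M. Minsky, Recursive unsolvability of Post's problem of "tag" and other topics in theory of Turing machines, *Ann. of Math.* 74 (1961), 437–455.
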